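\documentclass[final]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\xor}{\oplus}
\newcommand{\calE}{\mathcal E}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Heavily Loaded Balanced Allocations with Tabulation Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-choice hashing, $m$ keys are placed one at a time in $n$ bins, each in
the less loaded of two bins named by its hash value. With fully random hashing
the maximum load is $m/n+\lg\lg n+O(1)$, however large $m$ is [Berenbrink et al.\
STOC'00]. Explicit hash functions are known to match this for $m=O(n)$. For
$m\gg n\log n$, the best bound we know of for a hash function with $o(n)$ random
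bits is $m/n+O(\sqrt{(m/n)\log n})$, which a single choice already gives.

We show that one evaluation of simple or twisted tabulation yields expected
maximum load $m/n+\lg\lg n+O(1)$ for every sequence of distinct keys from a
universe of size $n^{O(1)}$. This takes constant time and space $n^\eps$. The
two bins of a key are correlated: they usually lie in a common cluster of bins.
For two independent choices we prove the bound $m/n+O(\log^2 n)$ with
tabulation, and the full bound with $n^{1+\eps}$-independence.

The analysis applies the groups and representatives that Dahlgaard and Thorup
[SWAT'14] used for minwise hashing. We combine them with a proof that the
two-choice process forgets its initial loads, up to an additive constant, even
if these loads are chosen with knowledge of all future balls.
\end{abstract}

\section{Introduction}
The two-choice paradigm of Azar et al.~\cite{ABKU} is a basic tool in load
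balancing and in the design of hash tables. Each of $m$ keys is offered two out
of $n$ bins and goes to the one that currently holds fewer keys. The quality of
the result is measured by the \emph{gap}, which is the maximum load minus $m/n$.

With one random choice and $m\ge n\log n$, the gap is
$\Theta(\sqrt{(m/n)\log n})$. Berenbrink, Czumaj, Steger and
V\"ocking~\cite{BCSV} proved that with two random choices it is
\begin{equation}\label{eq:gap}
    \lg\lg n+O(1)
\end{equation}
for every $m$; see also \cite{PTW,TW}. The second choice thus helps most in the
\emph{heavily loaded} case $m\gg n$.

If we want to find the keys again, the choices must come from a hash function,
and a fully random function is too large to store. For $m=O(n)$ this problem is
well understood. Woelfel~\cite{Woelfel} gave constant-time hash functions,
Reingold, Rothblum and Wieder~\cite{RRW} and Chen~\cite{Chen} gave functions
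with $O(\log n\log\log n)$ random bits, and Dahlgaard et al.~\cite{DKRT} proved
that simple tabulation achieves \eqref{eq:gap} in expectation.

The heavily loaded case has remained open. It is raised by Aamand, Knudsen and
Thorup~\cite{AKT} in their study of simple tabulation, and the bound of
Chen~\cite{Chen} for this case is the one-choice gap. One can obtain
\eqref{eq:gap} from the generator of Forbes and Kelley~\cite{FK} for read-once
branching programs in unknown order. However, the state of the program is the
whole load vector, so this takes more than $n$ random bits, and it does not give
constant evaluation time. To our knowledge, no hash function with $o(n)$ random
bits was known to keep the gap polylogarithmic, even for $m=n^2$.

In this paper, we achieve \eqref{eq:gap} for all $m=n^{O(1)}$ with constant time
and space $n^\eps$, for any constant $\eps>0$. We split the bins into clusters
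and read both choices from one simple or twisted tabulation value. Most keys get
two bins in the same cluster, while a few get bins in two different clusters. We
show that the expected gap is at most $\lg\lg n+O(1)$ for every key sequence.
With any $n^\eps$-independent function in place of tabulation, the same bound
holds with high probability at all times.

The correlation between the two choices is essential to our proof. For two
independent choices, we get \eqref{eq:gap} from $n^{1+\eps}$-independence, but
from tabulation we only get a gap of $O(\log^2 n)$. This removes the growth with
$m$ in the setting of \cite{AKT}. Whether \eqref{eq:gap} holds for two
independent simple tabulation functions remains open.

Our starting point is the analysis of minwise hashing by Dahlgaard and
Thorup~\cite{DT}, which builds on \cite{PT12}. They split the keys into groups
that are shifted independently, and keep representatives of which at most one
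per group can land in the lowest bin. The probabilities within a group then add
up exactly, which permits a comparison with fully random hashing. We let a
cluster play the role of the lowest bin, and conclude that the recent arrivals
in each cluster are fully random except for $O(1)$ keys.

This is not enough to apply the short-memory arguments of \cite{BCSV,TW}. They
need the recent choices to be independent of the earlier loads, and here both
come from the same small tables. We therefore prove that a random sequence of
$s^{1+\eps}$ balls in $s$ bins brings \emph{all} roughly balanced initial
vectors to within $O(1)$ of each other in every bin, after subtracting their
averages. This is an approximate form of the coalescence used by Propp and
Wilson~\cite{PW}. The use of clusters is related to the splitting
trick~\cite{DR} and to allocation on graphs~\cite{KP,PTW}.

\section{Preliminaries}
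Keys come from $[u]=\{0,\ldots,u-1\}$ and are viewed as vectors of $c=O(1)$
characters from an alphabet of size $\Sigma=u^{1/c}$, where $c\ge2$. Both
$\Sigma$ and $n$ are powers of two, and $n\le u\le n^{O(1)}$. The keys to be
inserted are distinct, and their sequence is fixed before the hash function is
drawn. The $k$th key arrives at \emph{time} $k/n$, so the average load equals
the time.

We write w.h.p.\ for ``with probability $1-O(n^{-\gamma})$ for any desired
constant $\gamma$''. Hidden constants may depend on $\gamma$ and on the other
constants. We assume that $n$ is large, and we take union bounds over $n^{O(1)}$
events without comment.

\subsection{Simple and Twisted Tabulation}
Simple tabulation~\cite{Zobrist} uses $c$ independent random tables and returns
$h(x)=\bigoplus_{i\in[c]}T_i[x_i]$. Twisted tabulation~\cite{PT13} first
replaces $x_0$ by $x_0\xor t(x_1,\ldots,x_{c-1})$, where the \emph{twister} $t$
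is an independent simple tabulation function. Both use $O(u^{1/c})$ words, which
is at most $n^\eps$ when $c$ is large enough. We only need the following
structure. For twisted tabulation, (a) and (b) hold conditioned on the twister.

\begin{lemma}[\cite{PT12,PT13}]\label{lem:groups}
Any key set $X$ can be partitioned into groups $G_1,G_2,\ldots$, with
$h(x)=f(x)\xor S_\alpha$ for $x\in G_\alpha$, such that:
\begin{enumerate}
\item[(a)] On each group, the \emph{internal hashing} $f$ is simple tabulation
on $c-1$ characters that distinguish the keys of the group.
\item[(b)] The \emph{shift} $S_\alpha$ is uniform given
$S_1,\ldots,S_{\alpha-1}$ and the values of $f$ on $G_1,\ldots,G_\alpha$.
\item[(c)] All groups have size at most $|X|^{1-1/c}$ for simple tabulation, and
w.h.p.\ size $O(1+|X|/\sqrt\Sigma)$ for twisted tabulation.
\end{enumerate}
\end{lemma}

For twisted tabulation, a group consists of the keys that use the same entry of
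$T_0$, and (c) is \cite[Lemma 2.1]{PT13}. For simple tabulation, some position
has at least $|X|^{1/c}$ different characters, so some table entry is used by at
least one and at most $|X|^{1-1/c}$ keys. These keys form the last group, the
entry is their shift, and we recurse on the remaining keys.

We sum over the groups with the matrix Freedman inequality.

\begin{lemma}[\cite{Tropp}]\label{lem:freedman}
Let $W_1,W_2,\ldots$ be a finite martingale difference sequence of $s\times s$
matrices with $\|W_\alpha\|\le R$. Suppose that the sums of the conditional
expectations of $W_\alpha W_\alpha^T$ and of $W_\alpha^TW_\alpha$ always have
norm at most $\nu$. Then
\[
    \Pr\Big[\Big\|\sum_\alpha W_\alpha\Big\|\ge t\Big]
    \le 2s\exp\left(-\frac{t^2/2}{\nu+Rt/3}\right).
\]
\end{lemma}

\subsection{The Two-Choice Process}
Given an integer load vector $y$, a \emph{ball} $(i,j)$ is added to bin $i$ if
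$y_i\le y_j$, and to bin $j$ otherwise. We write $\bar y$ for the average entry
and $\hat y=y-\bar y$ for the vector of deviations. The following monotonicity
is standard.

\begin{lemma}\label{lem:monotone}
Suppose that $y$ and $z$ process the same ball, and let $\delta=y-z$. Either
they choose the same bin, or one unit of $\delta$ moves from one choice to the
other, where $\delta$ was strictly smaller. Hence $\sum_i\phi(\delta_i)$ does
not increase for any convex $\phi$.
\end{lemma}
\begin{proof}
If $z$ chooses $i$ and $y$ chooses $j\ne i$, then $z_i\le z_j$ and $y_j\le y_i$.
Ties are broken in the same way, so one inequality is strict, and
$\delta_i>\delta_j$.
\end{proof}

In particular, upper and lower bounds on $\delta$ persist. Also, inserting,
deleting or changing one ball changes all later load vectors by at most $2$ in
$\ell_1$.

A \emph{$p$-random ball} is a uniform pair $(i,j)$ with probability $1-p$, and
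is $(i,i)$ for a uniform $i$ with probability $p$.

\begin{lemma}\label{lem:known}
Let $z$ be the loads after any fixed number of independent $p$-random balls are
placed in $s$ empty bins, where $p\le1/100$.
\begin{enumerate}
\item[(a)] {\rm\cite{PTW}} $\E\sum_i\cosh(\kappa\hat z_i)=O(s)$ for an absolute
constant $\kappa>0$.
\item[(b)] {\rm\cite{BCSV}} If $p=0$, then for every constant $\gamma$ we have
$\max_i\hat z_i\le\lg\lg s+O(1)$ with probability $1-s^{-\gamma}$.
\end{enumerate}
\end{lemma}

\section{Two choices with tabulation hashing}
Let $r=n^{\Omega(1)}$ be a power of two with $r^{100}\le n^{1/c}$, and put
\[
    s=r^{10},\qquad N=n/s,\qquad \beta=1/r^2 .
\]
We have not tried to optimize the exponents. The bins are arranged in $N$
\emph{clusters} of $s$ bins. We store $r$ independent uniform masks
$Y_0,\ldots,Y_{r-1}\in[N]\setminus\{0\}$, and we cut a hash value into fields
\[
    h(x)=(A,i,j,\ell,b)\in[N]\times[s]\times[s]\times[r]\times[r^2].
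\]
If $b\ne0$, the key is \emph{local}, and its choices are the bins $(A,i)$ and
$(A,j)$. If $b=0$, which has probability $\beta$, the key is \emph{remote}, and
its choices are $(A,i)$ and $(A\xor Y_\ell,j)$. We then say that it uses the
\emph{link} $(A,\ell)$. We refer to this scheme as \emph{clustered choices}.

\begin{theorem}\label{thm:main}
Insert any sequence of distinct keys using clustered choices and simple or
twisted tabulation. The final gap is at most $\lg\lg n+O(1)$, both in
expectation and with probability $1-n^{-\Omega(1)}$. W.h.p.\ the gap is
$O(\log^3n)$ at all times.
\end{theorem}

By \emph{independent choices} we mean that $h(x)\in[n]^2$ is used directly as
the ball. This is the above scheme with a single cluster and no remote keys,
that is, with $N=1$, $s=n$ and $\beta=0$.

\begin{theorem}\label{thm:indep}
With independent choices and simple or twisted tabulation, w.h.p.\ the gap is
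$O(\log^2n)$ at all times.
\end{theorem}

\begin{theorem}\label{thm:kwise}
Let $\eps>0$ be a constant. W.h.p.\ the gap is at most $\lg\lg n+O(1)$ at all
times, in each of the following cases:
\begin{enumerate}
\item[(a)] The choices are clustered with $r^{14}\le n^\eps$, and $h$ is
$n^\eps$-independent.
\item[(b)] The choices are independent, and $h$ is $n^{1+\eps}$-independent.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
\item We use the groups to show that each cluster sees almost fully random keys
over a time interval of length $r^3$.
\item Expansion gives a polylogarithmic gap at all times.
\item A short random sequence of balls erases any polylogarithmic imbalance
within a cluster.
\item It follows that most remote keys compare two cluster averages up to an
additive constant. This keeps all cluster averages below $m/n+O(1)$.
\end{enumerate}

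We begin by fixing the masks, which define a random Cayley graph as in
\cite{AR}. The operator $Pg(A)=\frac1r\sum_\ell g(A\xor Y_\ell)$ has eigenvalues
$\frac1r\sum_\ell(-1)^{\langle\chi,Y_\ell\rangle}$ for $\chi\in[N]$. By
Hoeffding's inequality, w.h.p.\ those with $\chi\ne0$ have absolute value at
most $\lambda=r^{-1/3}$. We assume this from now on.

\subsection{Groups and representatives}
In this subsection $X$ is a set of at most $r^3n$ keys. By
Lemma~\ref{lem:groups}(c) we may assume that all its groups have size at most
$n/r^{40}$. For twisted tabulation we fix a twister with this property.

\begin{lemma}\label{lem:conc}
Each of the following holds w.h.p.
\begin{enumerate}
\item[(a)] Let $Z$ be a set of hash values of density $q\le r^{20}/n$, and let
$\mu=q|X|$. Every group has $O(1)$ keys hashing into $Z$, and $X$ has
$\mu\pm O(\sqrt{\mu\log n}+\log n)$ such keys.
\item[(b)] Fix a cluster, and let $H_{ij}$ be the number of local keys of $X$
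with choices $(i,j)$ in this cluster. With $\Delta=|X|/n$, we have
$\|H-\E H\|=O(\sqrt{\Delta\log n}+\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first bound the contribution of a group, following \cite{PT12}. Fix a group
$G$ and a value $S$ of its shift. If more than $k^c$ keys of $G$ have
$f(x)\in Z\xor S$, then $k$ of them have distinct characters in some position
read by $f$. Such keys have independent internal hash values, so this happens
with probability at most $(|G|q)^k\le r^{-20k}$. Hence there is a constant $d$
such that w.h.p.\ every group is \emph{bounded}, meaning that no shift puts more
than $d$ of its keys in $Z$.

Now reveal the groups in order, the internal hashing of each before its shift.
Given the past, $G$ contributes $q|G|$ keys in expectation. Boundedness is known
before the shift, so we can replace the martingale difference of an unbounded
group by zero. Lemma~\ref{lem:freedman} in dimension one, with $R=d$ and
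$\nu=d\mu$, gives (a).

For (b), use boundedness for the sets of hash values with given $(A,i)$ or given
$(A,j)$. The contribution $H_\alpha$ of a bounded group has row and column sums
at most $d$, so $\|H_\alpha\|\le d$. The conditional expectations of
$H_\alpha H_\alpha^T$ and $H_\alpha^TH_\alpha$ are symmetric and nonnegative,
with row sums at most $d|G_\alpha|/n$. Centering $H_\alpha$ only decreases them
in the semidefinite order. Apply Lemma~\ref{lem:freedman} with $R=2d$ and
$\nu=d\Delta$.
\end{proof}

Consider clustered choices. A key is \emph{visible} at cluster $A$ if it has a
choice in $A$, which has probability $q=(1+\beta)/N$. The \emph{view} of a key
at $A$ says whether it is visible. For a visible local key it also gives the two
bins. For a visible remote key it gives the link and the bin in $A$.
\emph{Ideal views} are the views under a fully random hash function.

\begin{lemma}\label{lem:views}
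There is an event $\calE$ of probability $1-O(1/r)$ with the following property.
For each cluster $A$, the views of $X$ at $A$ can be coupled with ideal views so
that w.h.p., either $\calE$ fails or the views differ on only $O(1)$ keys.
\end{lemma}
\begin{proof}
The first field of a key visible at $A$ lies in $A\xor\mathcal Y$, where
$\mathcal Y=\{0,Y_0,\ldots,Y_{r-1}\}$. Call $x\in G_\alpha$ a
\emph{representative} if there is no other $x'\in G_\alpha$ for which the first
field of $f(x)\xor f(x')$ lies in $\mathcal Y\xor\mathcal Y$. Let $R_\alpha$ be
the set of representatives. It depends on neither the shift nor $A$. Whenever a
representative is visible, it is the only visible key of its group.

Consider the moment when $S_\alpha$ is revealed. Let $o$ be a possible view of a
visible key, and let $q_o$ be its probability. For $x\in R_\alpha$, the outcome
that $x$ has view $o$ and the rest of the group is invisible has probability
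exactly $q_o$. For ideal views its probability is at least
$q_o(1-|G_\alpha|q)$. In both distributions the whole group is invisible with
probability at least $1-|G_\alpha|q$. Summing over these outcomes, the total
variation distance is at most
\[
    \theta_\alpha=q\,|G_\alpha\setminus R_\alpha|+q^2|G_\alpha|^2 .
\]
We couple the groups one at a time, failing with conditional probability at most
$\theta_\alpha$. The ideal views of a group have the right distribution given
the past, so together they are ideal views of $X$.

By 2-independence, a key of $G_\alpha$ is not a representative with probability
at most $|G_\alpha|(r+1)^2/N$. Therefore
\[
    \E\sum_\alpha\theta_\alpha
    \le r^3n\cdot\frac{n}{r^{40}}\cdot O\!\left(\frac{r^2}{N^2}\right)
    =O(r^{-15}).
\]
Let $\calE$ be the event $\sum_\alpha\theta_\alpha\le r^{-2}$, which is the same
for all clusters. If $F$ is the number of groups where the coupling fails, then
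$r^F/\prod_\alpha(1+r\theta_\alpha)$ has expectation at most $1$. Hence
$\Pr[\calE\wedge F\ge k]\le2r^{-k}$. Finally, w.h.p.\ each group has $O(1)$
visible keys. For the real views this is Lemma~\ref{lem:conc}(a), and for the
ideal views it follows from $|G_\alpha|q\le2r^{-30}$.
\end{proof}

\subsection{A coarse bound}
The next lemma is a deterministic version of the potential argument of
\cite{PTW}. We apply it first to the bins of a cluster and then to the clusters.
An arc $i\to j$ stands for a key that chose $j$ over $i$.

\begin{lemma}\label{lem:smooth}
Let $a,a'\in\mathbb R^V$ have mean zero, and let $D\ge1$. Consider a weighted
directed multigraph on $V$, with weighted degrees $\inn_i$ and $\out_i$, such
that
\begin{enumerate}
\item[(i)] $\inn_i+\out_i\le3$ and $|a_i'-a_i-(\inn_i-\out_i)/2|\le1/100$ for
all $i$;
\item[(ii)] every arc $i\to j$ has $a_j\le a_i+D$;
\item[(iii)] for every $B$ with $|B|\le|V|/2$, the arcs with exactly one end in
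$B$ weigh at least $|B|/2$.
\end{enumerate}
Put $\eta=1/(1000D)$ and $\Psi(a)=\frac1{|V|}\sum_i\cosh(\eta a_i)$. Then
\[
    \Psi(a')-2\le(1-\eta/24)(\Psi(a)-2).
\]
\end{lemma}
\begin{proof}
Let $f_i=\sinh(\eta a_i)$ and $g_i=\cosh(\eta a_i)$, so that
$g_i-1\le|f_i|\le g_i$. Since $|a_i'-a_i|\le2$, Taylor's theorem and (i) give
\[
    \sum_i\cosh(\eta a_i')\le\Big(1+\frac\eta{100}+4\eta^2\Big)\sum_ig_i
    +\frac\eta2\sum_{i\to j}(f_j-f_i),
\]
where sums over arcs are weighted. By (ii), every arc has
$(f_j-f_i)_+\le2\eta Dg_i$. Thus
\[
    \sum_{i\to j}(f_j-f_i)\le-\sum_{i\to j}|f_j-f_i|+12\eta D\sum_ig_i .
\]
Let $b$ be a median of $a$, and let $f^*=\sinh(\eta b)$. Integrating (iii) over
the level sets of $f$ gives
$\sum_{i\to j}|f_j-f_i|\ge\frac12\sum_i|f_i-f^*|$.

We claim that $\sum_i|f_i|\le3\sum_i|f_i-f^*|$. This is trivial for $b=0$, and
by symmetry we may assume $b>0$. At most $|V|/2$ entries of $a$ are negative,
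and as $a$ has mean zero, their absolute values sum to at least $b|V|/2$. By
convexity, $\sum_i|f_i-f^*|\ge\sum_{a_i<0}|f_i|\ge f^*|V|/2$. The claim now
follows from the triangle inequality.

Writing $\Psi=\Psi(a)$, we conclude that
\[
    \Psi(a')\le\Psi+\eta\Big(\frac1{100}+4\eta+6\eta D\Big)\Psi
    -\frac\eta{12}(\Psi-1)\le\Psi-\frac\eta{24}(\Psi-2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bins}
W.h.p., at all times, every load is within $O(\log^2n)$ of the average load of
its cluster.
\end{lemma}
\begin{proof}
Divide time into \emph{rounds} of length $\Delta$, a large constant times
$\lg n$. Fix a cluster and a complete round. By Lemma~\ref{lem:conc}, w.h.p.\
each bin occurs $(2\pm0.001)\Delta$ times as a choice of a local key and at most
$0.001\Delta$ times as a choice of a remote key, and
$\|H-\E H\|\le\Delta/100$.

Let $a$ and $a'$ be the deviations from the cluster average before and after the
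round, divided by $\Delta$. Each local key gives an arc of weight $1/\Delta$
towards the bin it chose. The degree bounds give (i). No bin receives more than
$3\Delta$ keys in the round, so (ii) holds with $D=3$. If $|B|\le s/2$, the
number of local keys with both choices in $B$ is at most
\[
    \Delta|B|^2/s+\Delta|B|/100\le0.51\Delta|B|.
\]
At least $(1.999-1.02)\Delta|B|$ local keys therefore have exactly one choice in
$B$, which gives (iii).

Initially $\Psi=1$, so $\Psi\le2$ after every round. Hence $|a_i|=O(\log s)$.
Within a round, complete or not, loads change by $O(\log n)$.
\end{proof}

Lemmas~\ref{lem:conc} and \ref{lem:bins} apply without change to independent
choices, where there is one cluster. This proves Theorem~\ref{thm:indep}.

We turn to the cluster averages. Let $a_A$ be the average load of cluster $A$
minus the current time. Divide time into \emph{epochs} of length $1/\beta$. Call
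a remote key \emph{$D$-regular} if, when it arrives, each of its two bins has a
load within $D$ of the average of its own cluster.

\begin{lemma}\label{lem:clusters}
W.h.p.\ every link is used by $(1\pm o(1))s/r$ keys in every complete epoch, and
the following hold.
\begin{enumerate}
\item[(a)] At all times, $|a_A|=O(\log^3n)$ for every $A$.
\item[(b)] Let $D$ be a constant and $t$ a time. Suppose that in each of the
last $\lg^4n$ complete epochs before $t$ (in all of them, if there are fewer), at
least a $0.999$ fraction of the keys on every link are $D$-regular. Then
$a_A\le O(1)$ for every $A$ at time $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The link counts follow from Lemma~\ref{lem:conc}(a). By the same lemma, in the
first $\tau$ time units of an epoch each cluster gets $(1-\beta)\tau s\pm o(s)$
local keys, since the mean is at most $r^{12}$ and $s=r^{10}$. Each cluster is
incident to $2r$ links. It follows that $a_A$ moves by at most $3$ during an
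epoch. If $A$ receives $k_A$ remote keys in a complete epoch, its new value is
\begin{equation}\label{eq:epoch}
    a_A'=a_A+k_A/s-1\pm o(1).
\end{equation}

Suppose that a $0.999$ fraction of the keys on every link are $D$-regular in
this epoch. Give each regular key an arc of weight $1/s$ towards the cluster it
chose. Then \eqref{eq:epoch} gives (i) in Lemma~\ref{lem:smooth}, and (ii) holds
with $2D+6$ in place of $D$. A set $B$ of at most $N/2$ clusters contains
exactly one end of at least $(1-\lambda)r|B|$ links, which gives (iii). By
Lemma~\ref{lem:bins}, all remote keys are $O(\log^2n)$-regular. With this value
of $D$ we have $\Psi\le2$ after every epoch, and (a) follows.

For (b), use Lemma~\ref{lem:smooth} with constant $D$. By (a), the corresponding
potential starts at $\exp(O(\log^3n))$ or less. After $O(\log^3n)$ of the given
epochs it is at most $3$, and it stays so. (If the given epochs begin at time
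$0$, it is at most $2$ throughout.) At the remaining epoch boundaries, all $a_A$
are $O(\log n)$, and at most $N/10$ of them exceed some constant.

We now shrink the set of high clusters. Suppose that at each of the last $k$
boundaries, at most $b\le N/10$ clusters have $a_A>U$, where $U\ge0$. Let $B$ be
this set at one boundary. Call $A$ \emph{exposed} if $A\xor Y_\ell\in B$ for
more than a fifth of the values $\ell$. Since
$\|P1_B-|B|/N\|_2^2\le\lambda^2b$, at most $100\lambda^2b$ clusters are exposed.

If $A$ is not exposed and $a_A>U+2D+6$, then $A$ receives no regular key whose
other cluster is outside $B$. Thus $k_A\le0.41s$, and $a_A$ drops by at least
$1/2$ in the epoch. So for a suitable $W=O(\log n)$, a cluster that was not
exposed at any of the previous $W$ boundaries has $a_A\le U+2D+9$. (Here we may
put $a=0$ at negative times.) Hence, at each of the last $k-W$ boundaries, at
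most
\[
    100W\lambda^2b\le b/\sqrt r
\]
clusters exceed $U+2D+9$. As $r=n^{\Omega(1)}$, a constant number of repetitions
brings this number below $1$. The last, incomplete epoch adds at most $3$.
\end{proof}

\subsection{Forgetting the initial loads}
In this subsection we place independent $p$-random balls in $s=n^{\Omega(1)}$
bins, where $p\le1/100$. Let $z$ be the run that starts from empty bins. We call
$z$ \emph{calm} if
\[
    \|\hat z\|_\infty\le\lg^2s\qquad\text{and}\qquad
    \sum_j(|\hat z_j|-C+1)_+\le s/100,
\]
where $C$ is a large absolute constant. A calm vector has
$\|\hat z\|_1\le Cs$.

W.h.p.\ $z$ is calm throughout the first $s^{3/2}$ balls. Indeed,
Lemma~\ref{lem:known}(a) gives the first condition, and it shows that the sum
has mean at most $s/200$. Changing one ball changes the sum by at most $2$, so
by McDiarmid's inequality the second condition fails with probability
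$\exp(-\Omega(\sqrt s))$.

\begin{lemma}\label{lem:sync}
Let $0<\eps\le1/2$ be a constant, and let $\Lambda=\lg^3s$. W.h.p.\ the
following holds simultaneously for all integer vectors $y^0$ with
$\|\hat y^0\|_\infty\le\Lambda$. If $y$ is the run that starts from $y^0$, then
after the first $s^{1+\eps}$ balls, and at all later times,
\[
    y_i=z_i+\bar y^0\pm O(1)\qquad\text{for every bin }i .
\]
\end{lemma}
\begin{proof}
Divide the balls into blocks of $T=\lceil s^{1+\eps/2}\rceil$. We will use
$O(1)$ blocks. All supermartingales below are stopped if $z$ ceases to be calm,
and each probability bound is for the stated event together with $z$ staying
calm. Put $\delta=y-z-\lceil\bar y^0\rceil$. By Lemma~\ref{lem:monotone} we
always have $\|\delta\|_\infty\le2\Lambda$, and it suffices to show that
$\|\delta\|_\infty=O(1)$ at one time.

\paragraph{The first block.}
Fix $y^0$, and let $Q=\|\hat y\|_2^2$. A ball placed in bin $i$ adds
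$2\hat y_i+1-1/s$ to $Q$. For uniform $i$ and $j$,
\[
    2\,\E\min(\hat y_i,\hat y_j)=-\E|\hat y_i-\hat y_j|\le-\|\hat y\|_1/s .
\]
As long as $\|\hat y\|_1\ge4s$, the expected change of $Q$ is therefore at most
$-1$. Each change is $O(\Lambda)$, and initially $Q\le s\Lambda^2\le T/2$. By
Azuma's inequality, $\|\hat y\|_1\ge4s$ holds throughout the block with
probability $\exp(-\Omega(T/\Lambda^2))$.

Up to adding a constant to all entries, there are at most $(2\Lambda+1)^s$
vectors $y^0$. So w.h.p.\ each of them has $\|\hat y\|_1<4s$ at some time in the
first block. From then on
\[
    \|\delta\|_1\le M_0:=(C+5)s .
\]

\paragraph{The later blocks.}
Let $K=400(C+5)^2$, taking $C$ to be an integer. Fix a block and a sign
$\sigma=\pm1$. Let $v$ be a nonnegative integer vector with
$\|v\|_\infty\le2\Lambda$ and $1\le M=\|v\|_1\le M_0$. Start a second run from
$z+\sigma v$ at the beginning of the block, and keep writing $z+\sigma v$ for
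its state. By Lemma~\ref{lem:monotone}, $v$ keeps all these properties, and its
\emph{excess}
\[
    E=\sum_i(v_i-K)_+
\]
never increases. We claim that w.h.p., for all such $v$,
\begin{equation}\label{eq:shrink}
    E\le Ms^{-\eps/4}\qquad\text{at the end of the block.}
\end{equation}

The claim implies the lemma. For $k=0,1,\ldots$, apply it in block $k+2$ to
$v=(\sigma\delta-kK)_+$, unless this vector is already zero. The inequality
$\sigma\delta-kK\le v$ persists through the block by Lemma~\ref{lem:monotone}.
So at the end of the block,
$\|(\sigma\delta-(k+1)K)_+\|_1\le M_0s^{-(k+1)\eps/4}$. After
$\lceil5/\eps\rceil$ blocks this integer is zero, for both signs.

To prove the claim, fix $v$ and define
\[
    I=\{i:v_i>K\},\qquad w_i=\hat z_i+\sigma(C+3),\qquad
    \Phi=2E+\sum_{i\in I}|w_i| .
\]
Call a bin $j$ \emph{typical} if $|\hat z_j|\le C$ and $v_j\le K/2$. By calmness
and $M\le M_0$, at most $s/50$ bins are not typical. For the same reasons,
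\begin{equation}\label{eq:entry}
    \sum_{j:\,v_j\ge K}(|w_j|+1)\le\frac s{100}+(2C+3)\frac{M_0}K\le\frac s{50}.
\end{equation}

One of the runs $z$ and $z+\sigma v$ lies below the other. Consider a ball whose
choices are some $i\in I$ and a typical $j$. Then $v_i-v_j>K/2\ge2C+5$, and we
have:
\begin{itemize}
\item If $w_i\le2$, the lower run chooses $i$. For $\sigma=1$ this is because
$\hat z_i\le-C-1$. For $\sigma=-1$ it is because $z_i-z_j\le2C+5$.
\item If $w_i\ge-2$, the upper run chooses $j$. For $\sigma=1$ this is because
$z_j-z_i\le2C+5$. For $\sigma=-1$ it is because $\hat z_i\ge C+1$.
\end{itemize}

We bound the expected change of $\Phi$ in one step by charging it to the bins
$i\in I$. We let the average rise first and then place the ball. A bin $j$ can
only enter $I$ if $v_j=K$ and it gets a unit from a bin of $I$. So placing a
ball with no choice in $I$ does not affect $\Phi$. There are three
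contributions.
\begin{enumerate}
\item The average rises by $1/s$. This changes $|w_i|$ by $-1/s$ if $w_i>2$, and
by at most $1/s$ otherwise.
\item With probability at least $1.9/s$, the choices are $i$ and a typical bin.
If the runs disagree, then $E$ drops by $1$ and $|w_i|$ grows by at most $1$. If
they agree, then either $w_i>2$ and both choose the typical bin, or $w_i<-2$ and
both choose $i$. So $\Phi$ does not increase, and it drops by at least $1$ when
$w_i\le2$.
\item With probability at most $(p+2/50)/s\le0.05/s$, some other ball has $i$ as
a choice. Then $|w_i|$ grows by at most $1$. The other choice $j$ may also enter
$I$, at a cost of at most $|w_j|+1$. By \eqref{eq:entry}, this costs at most
$0.04/s$ in expectation.
\end{enumerate}
The charge to $i$ is at most $(-1+0.09)/s$ if $w_i>2$, and at most
$(1-1.9+0.09)/s$ otherwise. Writing $\Phi'$ for the value after the step, we get
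\[
    \E[\Phi'-\Phi]\le-\frac{|I|}{2s}.
\]

The first contribution has absolute value at most $|I|/s$ in total. Placing the
ball changes $\Phi$ by at most $\Lambda$, and only with probability at most
$2|I|/s$. Hence $\E[(\Phi'-\Phi)^2]\le6\Lambda^2|I|/s$. With
$\theta=1/(24\Lambda^2)$ it follows that
\[
    \E\exp\big(\theta(\Phi'-\Phi)\big)\le\exp\left(-\frac{\theta|I|}{4s}\right).
\]
Thus $\exp(\theta\Phi+\frac{\theta}{4s}\sum|I|)$, with the sum taken over the
previous steps of the block, is a supermartingale. Initially
$\Phi\le\Lambda M$. If \eqref{eq:shrink} fails, then
$|I|\ge E/(2\Lambda)\ge Ms^{-\eps/4}/(2\Lambda)$ in all $T$ steps. By Markov's
inequality this has probability at most
\[
    \exp\left(\theta\Lambda M-\frac{\theta Ms^{\eps/4}}{8\Lambda}\right)
    \le\exp\big(-Ms^{\eps/5}\big).
\]
There are at most $s^M$ vectors $v$ with $\|v\|_1=M$. Summing over them and over
$M\ge1$ proves the claim.
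\end{proof}

\subsection{The fine bound}
Let $X$ consist of the keys in the last $\lg^4n+1$ complete epochs and in the
final incomplete epoch. If there are fewer epochs, $X$ consists of all keys.
Then $|X|\le r^3n$, so Lemma~\ref{lem:views} applies. The statements below hold
w.h.p.\ unless its event $\calE$ fails. We fix a cluster $A$, with load vector
$L$, and use its ideal views.

Consider a time $t$ such that $t_0=\max\{0,\,r\lfloor t/r\rfloor-r\}$ is not
before the start of $X$. This covers the final time and the last $\lg^4n$
complete epochs. Let $z$ be the run that starts from $s$ empty bins at time
$t_0$ and processes the local keys of the ideal views. Let $z^+$ be defined in
the same way, except that it also accepts every visible remote key into its bin
in $A$. Given which keys they process, these are runs of independent $p$-random
balls, with $p=0$ and $p=2\beta/(1+\beta)$ respectively. By Chernoff bounds,
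between $t_0$ and $t$ there are at most $4rs\le s^{3/2}$ visible keys, of which
at most $8s/r$ are remote. If $t_0>0$, at least $rs/2\ge s^{1+1/20}$ are local.

\begin{lemma}\label{lem:local}
At time $t$ we have $\hat L_i=\hat z_i\pm O(1)$ for every bin $i$ of $A$.
\end{lemma}
\begin{proof}
Let $L^0$ be the real loads at time $t_0$. By monotonicity, $L$ lies between the
run from $L^0$ that rejects all remote keys and the run that accepts them all.
Replacing the real views by the ideal views changes these two runs by $O(1)$.

By Lemma~\ref{lem:bins}, $\|\hat L^0\|_\infty\le\lg^3s$. The vector $L^0$ is
correlated with the ideal views, but Lemma~\ref{lem:sync} covers all initial
vectors at once. It gives
\[
    z+\bar L^0-O(1)\le L\le z^++\bar L^0+O(1).
\]
When $t_0=0$ we have $L^0=0$, and this holds without Lemma~\ref{lem:sync}.

It remains to show that $z^+\le z+O(1)$. Let $M_k=\sum_i(z_i^+-z_i-k)_+$. Local
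keys do not increase $M_k$, and $M_0\le m_0:=8s/r$. A remote key increases
$M_{k+1}$, by one, only if its uniformly random bin has $z_i^+-z_i\ge k+1$.
There are at most $M_k$ such bins. As long as $M_k\le m_k$, the number of
increases of $M_{k+1}$ is therefore dominated by a binomial variable with mean
$8m_k/r$. For a constant $b$, it reaches
\[
    m_{k+1}:=m_k/\sqrt r+b
\]
with probability at most $(8e/\sqrt r)^b$. So w.h.p.\ $M_k\le m_k$ throughout,
for all $k\le20$. Since $m_{20}=O(1)$, we get $z^+\le z+O(1)$. Subtracting
averages finishes the proof.
\end{proof}

Next we check that most remote keys are regular. Condition on the ideal views,
except for the bins in $A$ of the remote keys. This fixes $z$ for every $t$,
while those bins are still independent and uniform. As $z$ is calm, at most a
$10^{-4}$ fraction of the bins have $|\hat z_i|>10^4C$ at any time. Each link
incident to $A$ has $(1\pm o(1))s/r$ keys per epoch. By a Chernoff bound, at
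most a $2\cdot10^{-4}$ fraction of them find such a bin in $A$. The real views
differ on $O(1)$ keys.

Applying this and Lemma~\ref{lem:local} at both ends of every link, we see that
the hypothesis of Lemma~\ref{lem:clusters}(b) holds for a constant $D$. At the
final time, every cluster thus has $\bar L\le m/n+O(1)$. Lemma~\ref{lem:local}
and Lemma~\ref{lem:known}(b) now give
\[
    \max_iL_i\le\bar L+\max_i\hat z_i+O(1)\le\frac mn+\lg\lg n+O(1).
\]

This holds for all clusters with probability $1-O(1/r)$. Whether or not $\calE$
holds, Lemmas~\ref{lem:bins} and \ref{lem:clusters}(a) show that w.h.p.\ the gap
is $O(\log^3n)$ at all times. The gap never exceeds $u$. For a large enough
$\gamma$, its expectation is therefore at most
\[
    \lg\lg n+O(1)+O\!\left(\frac{\log^3n}{r}\right)+O(un^{-\gamma})
    =\lg\lg n+O(1).
\]
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Bounded independence}
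We finish by proving Theorem~\ref{thm:kwise}. Note that Lemma~\ref{lem:conc}
holds for fully random hashing, with every key in a group of its own.

For (a), let $X$ be any set of at most $r^3n$ keys, and fix a cluster. The
expected number of visible keys is $\mu\le2r^{13}$. Put $k=r^{14}/2$, and
condition on the views of at most $k$ given keys. The other keys are still
$k$-independent. By the Bonferroni inequalities, the probability that none of
them is visible is within $2\mu^k/k!$ of its fully random value, which is at
least $e^{-2\mu}$. So every outcome with at most $k$ visible keys has its ideal
probability up to a factor $1\pm e^{-\Omega(k)}$. The other outcomes have ideal
probability at most $\mu^k/k!$ in total.

The views of $X$ can thus be coupled with ideal views so that they are equal
w.h.p. This gives Lemma~\ref{lem:views} with an event $\calE$ that always holds.
Every count and matrix used in Lemmas~\ref{lem:bins} and \ref{lem:clusters} is
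determined by the views of such a set at a single cluster, so these lemmas hold
as well. The proof of Theorem~\ref{thm:main} now gives the bound w.h.p.\ for
each prefix of the key sequence.

For (b), we may assume $\eps\le1/2$. The keys of each round hash fully randomly,
so Lemma~\ref{lem:bins} holds. At any time, the last $n^{1+\eps}$ keys also hash
fully randomly. Let $z$ be their run from empty bins. If there are no earlier
keys, then $z$ is the real load vector. Otherwise Lemma~\ref{lem:sync} with
$s=n$ shows that the real deviations are $\hat z\pm O(1)$. In both cases
Lemma~\ref{lem:known}(b) bounds the gap by $\lg\lg n+O(1)$.

\begin{thebibliography}{99}

\bibitem{AKT}
Anders Aamand, Mathias B.~T. Knudsen, and Mikkel Thorup, \emph{Power of $d$
choices with simple tabulation}, Proc. 45th ICALP, 2018.

\bibitem{AR}
Noga Alon and Yuval Roichman, \emph{Random Cayley graphs and expanders}, Random
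Structures \& Algorithms \textbf{5} (1994).

\bibitem{ABKU}
Yossi Azar, Andrei~Z. Broder, Anna~R. Karlin, and Eli Upfal, \emph{Balanced
allocations}, SIAM Journal on Computing \textbf{29} (1999).

\bibitem{BCSV}
Petra Berenbrink, Artur Czumaj, Angelika Steger, and Berthold V\"ocking,
\emph{Balanced allocations: The heavily loaded case}, SIAM Journal on Computing
\textbf{35} (2006). See also STOC'00.

\bibitem{Chen}
Xue Chen, \emph{Derandomized balanced allocation}, Proc. 30th SODA, 2019.

\bibitem{DKRT}
S{\o}ren Dahlgaard, Mathias B.~T. Knudsen, Eva Rotenberg, and Mikkel Thorup,
\emph{The power of two choices with simple tabulation}, Proc. 27th SODA, 2016.

\bibitem{DT}
S{\o}ren Dahlgaard and Mikkel Thorup, \emph{Approximately minwise independence
with twisted tabulation}, Proc. 14th SWAT, 2014.

\bibitem{DR}
Martin Dietzfelbinger and Michael Rink, \emph{Applications of a splitting
trick}, Proc. 36th ICALP, 2009.

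\bibitem{FK}
Michael~A. Forbes and Zander Kelley, \emph{Pseudorandom generators for read-once
branching programs, in any order}, Proc. 59th FOCS, 2018.

\bibitem{KP}
Krishnaram Kenthapadi and Rina Panigrahy, \emph{Balanced allocation on graphs},
Proc. 17th SODA, 2006.

\bibitem{PT12}
Mihai P\v{a}tra\c{s}cu and Mikkel Thorup, \emph{The power of simple tabulation
hashing}, Journal of the ACM \textbf{59} (2012). See also STOC'11.

\bibitem{PT13}
Mihai P\v{a}tra\c{s}cu and Mikkel Thorup, \emph{Twisted tabulation hashing},
Proc. 24th SODA, 2013.

\bibitem{PTW}
Yuval Peres, Kunal Talwar, and Udi Wieder, \emph{Graphical balanced allocations
and the $(1+\beta)$-choice process}, Random Structures \& Algorithms \textbf{47}
(2015).

\bibitem{PW}
James~G. Propp and David~B. Wilson, \emph{Exact sampling with coupled Markov
chains and applications to statistical mechanics}, Random Structures \&
Algorithms \textbf{9} (1996).

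\bibitem{RRW}
Omer Reingold, Ron~D. Rothblum, and Udi Wieder, \emph{Pseudorandom graphs in
data structures}, Proc. 41st ICALP, 2014.

\bibitem{TW}
Kunal Talwar and Udi Wieder, \emph{Balanced allocations: A simple proof for the
heavily loaded case}, Proc. 41st ICALP, 2014.

\bibitem{Tropp}
Joel~A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electronic
Communications in Probability \textbf{16} (2011).

\bibitem{Woelfel}
Philipp Woelfel, \emph{Asymmetric balanced allocation with simple hash
functions}, Proc. 17th SODA, 2006.

\bibitem{Zobrist}
Albert~L. Zobrist, \emph{A new hashing method with application for game
playing}, Tech. Report~88, University of Wisconsin, 1970.

\end{thebibliography}

\end{document}
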